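\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On convex surfaces of finite total curvature in $\HH^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which meromorphic functions are hyperbolic Gauss maps of complete convex surfaces of finite total curvature in hyperbolic 3-space. It follows that an end of such a surface is proper unless its angle at infinity is one of $2\pi,3\pi,4\pi,\dots$, and that each of these exceptions occurs. If the total curvature is positive, then the surface is properly embedded.
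\end{abstract}

\section{Introduction}

Let $\phi:M^2\to\HH^3$ be a smooth immersion of a connected surface, with principal curvatures $\kappa_1,\kappa_2$ and Gaussian curvature $K=\kappa_1\kappa_2-1$. We call $\phi$
\begin{itemize}
\item \emph{convex} if $\kappa_1,\kappa_2\ge0$ for a continuous choice of unit normal;
\item \emph{of finite total curvature} if $\int_M K^-\,dA<\infty$, where $K^-=\max\{-K,0\}$.
\end{itemize}
Every isometric immersion of a surface with $K>-1$ is convex. By Huber \cite{Hu1}, a complete surface of finite total curvature has $\int_M|K|\,dA<\infty$ and is the union of a compact part and finitely many annular ends. The \emph{angle at infinity} of an end $E$ is the intrinsic quantity
\[
\theta(E)=\int_{\partial E}k\,ds-\int_E K\,dA\ \ge\ 0 .
\]
Here the geodesic curvature $k$ is signed so that the exterior of a Euclidean disk has angle $2\pi$. Cylinders and cusps have angle $0$. The Gauss--Bonnet formula reads
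\begin{equation}\label{GB}
\int_MK\,dA=2\pi\chi(M)-\sum_E\theta(E).
\end{equation}

A compact convex surface in $\HH^3$ is embedded, by do Carmo and Warner \cite{dCW}. A complete one need be neither embedded nor proper, as the universal cover of a tube about a geodesic shows. After the work of Epstein \cite{Ep2} and of Alexander and Currier \cite{AC}, Bonini, Ma and Qing \cite{BMQ} proved that covers of tubes are the only exceptions when $K\ge0$ everywhere.

For minimal surfaces in $\RR^3$, Osserman \cite{Os} showed that an integral hypothesis on the curvature suffices to make the Gauss map algebraic. Bryant \cite{Br} began the parallel theory for surfaces of mean curvature one in $\HH^3$. Among convex surfaces, such a theory exists for flat ends, by G\'alvez, Mart\'inez and Mil\'an \cite{GMM} and Kokubu, Umehara and Yamada \cite{KUY}, and for finite area and constant curvature in $(-1,0)$, by Smith \cite{Sm}. In each of these cases the surface solves an elliptic equation.

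We consider the general question: what are the Gauss maps of complete convex surfaces of finite total curvature, and when must such a surface be proper or embedded? We have not seen it stated in print as a conjecture, and we know of no answer without a curvature equation or a sign condition on $K$.

\begin{main}
Let $\phi:M\to\HH^3$ be a complete convex surface of finite total curvature, and let $E$ denote any of its ends.
\begin{enumerate}
\item If $\theta(E)\notin\{2\pi,3\pi,4\pi,\dots\}$, then $\phi|_E$ is proper.
\item If $\theta(E)<2\pi$, then the hyperbolic Gauss map extends holomorphically across the end, and $\phi|_E$ converges to a single point at infinity.
\item If $\int_MK\,dA>0$, then $\phi$ is a proper embedding onto the boundary of a convex set.
\end{enumerate}
For each integer $d\ge0$ there is a complete convex immersion of the plane which is not proper and has angle $(d+2)\pi$, that is, total curvature $-d\pi$.
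\end{main}

Thus a complete plane of finite total curvature with $K>-1$ can have a nonproper isometric immersion into $\HH^3$ only if its total curvature is one of $0,-\pi,-2\pi,\dots$. Part 3 contains the nonflat two-dimensional case of the theorem of \cite{BMQ}. Parts 1 and 2 use convexity only on $E$. They therefore apply, for example, to every complete surface with $K\ge0$ outside a compact set.

The exceptional angles come from the following classification. We give $M$ the complex structure for which its hyperbolic Gauss map is holomorphic.

\begin{theorem}\label{class}
A complete convex surface of finite total curvature is a compact Riemann surface with finitely many points $p_1,\dots,p_n$ removed. Its hyperbolic Gauss map $G$ is locally univalent. The Schwarzian derivative of $G$ is meromorphic at $p_j$, and the order $\ell_j\ge0$ of its pole is bounded in terms of the angle $\theta_j$ of the end by
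\begin{equation}\label{order}
\ell_j\le 2+\frac{\theta_j}{\pi}.
\end{equation}
Conversely, let $G$ be a locally univalent meromorphic function on a finitely punctured compact Riemann surface, with Schwarzian derivative meromorphic at the punctures, and let $\theta_j\ge0$ satisfy \eqref{order}. Then $G$ is the hyperbolic Gauss map of a complete convex surface of finite total curvature with angles $\theta_j$. This surface can be chosen nonproper at each end with $\ell_j=2+\theta_j/\pi\ge4$.
\end{theorem}

We work with the horospherical metric, which has the same curvature measure as the surface. Convexity bounds the Schwarzian derivative by this metric, up to terms in the derivatives of its conformal factor. Bonini, Ma and Qing \cite{BMQ} combined this relation with a growth estimate for the conformal factor to show that the Schwarzian derivative vanishes when $K\ge0$ and $K\not\equiv0$. We prove their growth estimate with no sign condition (Lemma \ref{growth}), from Huber's representation formula and the exponential integrability argument of Brezis and Merle \cite{BM}. Properness is then decided by the asymptotics of a linear ordinary differential equation.

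Section \ref{S2} sets up the horospherical metric and the Schwarzian derivative. Section \ref{S3} derives embeddedness from injectivity of the Gauss map. Section \ref{S4} studies the ends and proves both theorems.

\section{Horospherical Metrics and Schwarzian Derivatives}\label{S2}

The formalism of this section is due to Epstein \cite{Ep1}; see also \cite{EGM,BEQ}. We include the short computations to fix conventions.

Regard $\HH^3$ as the hyperboloid $\{\ip xx=-1,\ x_0>0\}$ in Minkowski space $\RR^{1,3}$. Let $\phi$ be a convex surface with induced metric $g$. Choose its unit normal $\nu$ so that $d\nu=d\phi\circ A$ with $A\ge0$.

\begin{definition}
Write the null vector $\psi=\phi+\nu$ as $\psi_0(1,G)$. The map $G:M\to\Sph^2$ is the hyperbolic Gauss map, and
\[
g_h=\ip{d\psi}{d\psi}=g\big((I+A)\cdot,(I+A)\cdot\big)=\psi_0^2\,G^*g_{\Sph^2}
\]
is the horospherical metric.
\end{definition}

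Since $g_h\ge g$, the map $G$ is a local diffeomorphism, conformal for $g_h$, and $g_h$ is complete whenever $g$ is. The point $\phi$ lies on the horosphere $\{\ip x\psi=-1\}$. In the Poincar\'e ball, this horosphere is tangent to $\Sph^2$ at $G$ and has Euclidean diameter $2/(1+\psi_0)$. In that model we therefore have
\begin{equation}\label{close}
|\phi-G|\le\frac{2}{1+\psi_0}.
\end{equation}
In particular, an end on which $\psi_0\to\infty$ is proper.

\begin{lemma}\label{same}
The metrics $g$ and $g_h$ have the same curvature measure, and they give the same total geodesic curvature to each closed curve. Hence they give the same angle to each end.
\end{lemma}

\begin{proof}
By the Codazzi equation, the bundle isometry $I+A:(TM,g_h)\to(TM,g)$ preserves the Levi-Civita connections. This gives the first assertion. Along a closed curve $\gamma$, the two total geodesic curvatures differ by the total change of the angle between $\gamma'$ and $(I+A)\gamma'$. This angle stays in $(-\pi/2,\pi/2)$, so its total change is zero.
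\end{proof}

Now let $\psi=\psi_0(1,G)$ be any map into the future null cone for which $g_h=\ip{d\psi}{d\psi}$ is positive definite. There is a unique null vector field $\eta$ with
\[
\ip\eta\psi=-1,\qquad \ip\eta{d\psi}=0 .
\]
Since $d\eta$ is orthogonal to $\eta$ and $\psi$, we have $d\eta=d\psi\circ B$ for an endomorphism $B$, which is self-adjoint for $g_h$. If $\psi$ comes from a convex surface, then $\eta=(\phi-\nu)/2$ and
\begin{equation}\label{Bbound}
B=\tfrac12(I-A)(I+A)^{-1},\qquad -\tfrac12 I< B\le\tfrac12 I.
\end{equation}
Decomposing the vector $(1,0,0,0)$ along $\psi$, $\eta$ and the image of $d\psi$, and computing its square, gives
\begin{equation}\label{eta0}
\eta_0=\frac{1+|d\psi_0|_{g_h}^2}{2\psi_0}.
\end{equation}

Identify $\Sph^2$ with the Riemann sphere. In a holomorphic coordinate $z$, write $g_h=e^{2u}|dz|^2$ and let
\[
q=\frac12\left[\Big(\frac{G''}{G'}\Big)'-\frac12\Big(\frac{G''}{G'}\Big)^2\right]
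\]
be half the Schwarzian derivative of $G$. It is holomorphic because $G$ is locally univalent. The locally defined holomorphic functions $y_1=(G')^{-1/2}$ and $y_2=Gy_1$ are a basis of solutions of
\begin{equation}\label{ode}
y''+qy=0 .
\end{equation}
They are single valued up to a common sign. In terms of them,
\begin{equation}\label{psi}
\psi=\frac{e^u}{2}\Big(|y_1|^2+|y_2|^2,\ 2\operatorname{Re}y_2\bar y_1,\ 2\operatorname{Im}y_2\bar y_1,\ |y_2|^2-|y_1|^2\Big).
\end{equation}

\begin{lemma}\label{structure}
Let $b_1,b_2$ be the eigenvalues of $B$, and let $K_h$ be the curvature of $g_h$. Then
\[
K_h=-(b_1+b_2),\qquad |u_{zz}-u_z^2-q|=\tfrac14|b_1-b_2|\,e^{2u}.
\]
\end{lemma}

\begin{proof}
The second fundamental form of $\psi$ in $\RR^{1,3}$ is $g_h(X,Y)\eta+g_h(BX,Y)\psi$, so the first formula is the Gauss equation. By \eqref{ode} and \eqref{psi} we have $(e^{-u}\psi)_{zz}=-qe^{-u}\psi$, that is,
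\[
\psi_{zz}=2u_z\psi_z+(u_{zz}-u_z^2-q)\psi .
\]
Pairing with $\eta$ gives $u_{zz}-u_z^2-q=\ip{\psi_z}{\eta_z}=g_h(B\partial_z,\partial_z)$. The last expression has modulus $\frac14|b_1-b_2|e^{2u}$.
\end{proof}

We will use three classical facts about equation \eqref{ode}.

\begin{theorem}[see {\cite[Chapters 5--7]{Ol}}]\label{classical}
Let $q$ be holomorphic for large $|z|$.
\begin{enumerate}
\item[(a)] If $q=O(|z|^{-2})$, then the solutions of \eqref{ode} grow at most polynomially in each sector.
\item[(b)] Suppose that $q\sim cz^d$ with $c\ne0$ and $d\ge0$. Then each direction lies in an open sector on which there is a basis of solutions with
\[
y_\pm=q^{-1/4}e^{\pm i\xi}(1+o(1)),\qquad y_\pm'=\pm iq^{1/4}e^{\pm i\xi}(1+o(1))
\]
as $z\to\infty$, where $\xi$ is a primitive of $q^{1/2}$.
\item[(c)] If $q=-\lambda^2+O(|z|^{-2})$ with $\lambda\neq0$, then there is a solution with $y=e^{-\lambda z}(1+o(1))$ as $z\to\infty$ in $|\arg(\lambda z)|\le\pi$.
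\end{enumerate}
\end{theorem}

\section{Embeddedness from Injectivity of the Gauss Map}\label{S3}

The next lemma needs no assumption on the total curvature. Its proof lifts half-spaces to the exterior of the surface, a standard device in the theory of hyperbolic ends (compare \cite{KP}).

\begin{lemma}\label{embed}
A complete convex surface with injective hyperbolic Gauss map is properly embedded as the boundary of a convex set.
\end{lemma}

\begin{proof}
On $N=M\times(0,\infty)$ put $\Psi(p,t)=\cosh t\,\phi(p)+\sinh t\,\nu(p)$. This is a local diffeomorphism to $\HH^3$, and the pulled back metric satisfies $\bar g\ge dt^2+\cosh^2t\,g$. The level sets of $t$ have principal curvatures at least $\tanh t$, so
\[
\operatorname{Hess}(\sinh t)\ge(\sinh t)\,\bar g .
\]
Consider a unit speed geodesic of $N$ starting at height $t_0$ with $t'(0)\ge0$. Along it, $\sinh t(s)\ge\sinh t_0\cosh s$. Its projection to $M$ has speed at most $1/\cosh t$, and hence finite length. Since $g$ is complete, the geodesic exists for all $s\ge0$ and its projection converges to a point $p_\infty$.

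In the projective model, $\Psi=[\psi+2r\eta]$ with $r=e^{-2t}$. This formula extends $\Psi$ to a local diffeomorphism at $r=0$, where it equals $G$. In particular, the image of our geodesic ends at $G(p_\infty)$.

We claim that $\Psi$ is injective. Suppose that two points have the same image $x$. Choose a ray from $x$ orthogonal to both images of $\partial_t$, and lift it from both points. The two lifts have the same limit $p_\infty$, because $G$ is injective. The extension of $\Psi$ is injective near $(p_\infty,r=0)$, so the lifts agree for large $s$. They therefore agree for all $s$, which proves the claim.

The same lifting, applied at $(p,t)$ for small $t$, shows that the half-space $\{\ip x{\nu(p)}>0\}$ lies in $\Psi(N)$. On the other hand, $\phi(M)$ misses $\Psi(N)$. Indeed, if $\phi(p')=\Psi(p,t)$, then for small $\varepsilon$ the point $\Psi(p',\varepsilon)$ would have a second preimage near $(p,t)$. Thus $\phi(M)$ lies in the boundary of the convex set
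\[
\Omega=\bigcap_{p\in M}\{\ip x{\nu(p)}\le0\}.
\]
If $\phi(M)$ lies in a plane, then $\phi$ is an isometry onto that plane and we are done. Otherwise $\Omega$ has nonempty interior. If $\phi(p)=\phi(p')$, the two supporting planes are both tangent to $\phi$ at $p$, and so $\nu(p)=\nu(p')$. Then $\Psi(p,1)=\Psi(p',1)$ and $p=p'$.

Finally, each $x\in\partial\Omega$ is the nearest point of $\Omega$ to some exterior point. That point has the form $\Psi(p,t)$, whose nearest point in $\Omega$ is $\phi(p)$. So $\phi:M\to\partial\Omega$ is a continuous bijection of surfaces, and it is a homeomorphism by invariance of domain.
\end{proof}

\section{Properness of Convex Ends}\label{S4}

Let $E$ be a complete convex annular end of finite total curvature, with angle $\theta$. Attach a disk to $E$ and extend $g_h$ smoothly over it. By Lemma \ref{same} and Huber's theorem \cite{Hu1}, the result is isometric to $(\CC,e^{2u}|dz|^2)$, with $E$ a neighborhood of infinity. We orient $z$ so that $G$ is holomorphic on $E$. The total curvature of this plane is $2\pi m$, where
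\[
m=1-\frac{\theta}{2\pi}\le1 .
\]
By \eqref{Bbound} and Lemma \ref{structure}, its curvature is bounded, and on $E$ we have
\begin{equation}\label{key}
|u_{zz}-u_z^2-q|\le\tfrac14e^{2u}.
\end{equation}

The following estimate is proved in Subsection \ref{proofgrowth}. For nonnegative curvature, its first assertion is in \cite{BMQ}.

\begin{lemma}\label{growth}
Let $e^{2u}|dz|^2$ be a complete metric on $\CC$ whose curvature is bounded and integrable, with integral $2\pi m$. Then, as $z\to\infty$,
\[
u(z)=-m\log|z|+o(\log|z|),\qquad \int_{|\zeta-z|<|z|/2}|\nabla u|^2=O(\log^2|z|).
\]
\end{lemma}

\begin{proposition}\label{pole}
Either $q\equiv0$, or $q\sim cz^d$ at infinity with $c\neq0$ and an integer
\[
d\le-2m=\frac\theta\pi-2 .
\]
\end{proposition}

\begin{proof}
Let $R=|z|$ be large. Take a smooth function $\chi$, radial about $z$ and supported in $\{|\zeta-z|<R/2\}$, with $\int\chi=1$, $|\chi|\le CR^{-2}$ and $|\nabla^2\chi|\le CR^{-4}$. Since $q$ is holomorphic, $q(z)=\int\chi q$. We use \eqref{key}, integrate the term $u_{zz}$ by parts twice, and apply Lemma \ref{growth}:
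\[
|q(z)|\le C\int|\nabla^2\chi||u|+\int|\chi|\big(|\nabla u|^2+e^{2u}\big)\le CR^{-2}\log^2R+R^{-2m+o(1)} .
\]
As $m\le1$, this gives $|q(z)|\le|z|^{-2m+o(1)}$. So the Laurent series of $q$ has no term of degree greater than $-2m$.
\end{proof}

In the coordinate $1/z$, the Schwarzian derivative of $G$ is $2z^4q$. It therefore has a pole of order $\ell=\max\{d+4,0\}$, with $\ell=0$ if $q\equiv 0$. This order does not depend on the local coordinate, since a change of coordinate multiplies the Schwarzian derivative by a unit and adds a holomorphic term. We have proved the first half of Theorem \ref{class}.

\subsection{Regular Cases}

\begin{lemma}\label{regular}
If $q=O(|z|^{-2})$, then $G$ extends holomorphically to $z=\infty$, and $\phi(z)\to G(\infty)$.
\end{lemma}

\begin{proof}
The functions $y_1^2$ and $y_1y_2$ are single valued, and they grow at most polynomially by Theorem \ref{classical}(a). So they are meromorphic at infinity, and so is their quotient $G$. The spherical derivative of $G$ is then $O(|z|^{-2})$. By \eqref{psi} and Lemma \ref{growth},
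\[
\psi_0=e^u\,\frac{1+|G|^2}{2|G'|}\ge|z|^{2-m+o(1)}\longrightarrow\infty .
\]
The last assertion now follows from \eqref{close}.
\end{proof}

\subsection{Irregular Cases}

\begin{lemma}\label{gap}
The case $d=-1$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $q\sim c/z$. The substitution $z=w^2$, $y=w^{1/2}Y$ turns \eqref{ode} into
\[
Y''+\Big(4w^2q(w^2)-\frac3{4w^2}\Big)Y=0 .
\]
The coefficient is $4c+O(|w|^{-2})$. Let $\lambda^2=-4c$. By Theorem \ref{classical}(c), some solution $Y$ tends to $0$ on the ray $\arg(\lambda w)=0$ and to $\infty$ on the opposite ray. But each solution of \eqref{ode} is single valued in $z$ up to sign. Hence $|Y(-w)|=|Y(w)|$, a contradiction.
\end{proof}

\begin{lemma}\label{irregular}
If $0\le d<\theta/\pi-2$, then $\phi|_E$ is proper.
\end{lemma}

\begin{proof}
Cover a neighborhood of infinity by finitely many of the sectors in Theorem \ref{classical}(b). On each of them, $y_\pm$ are fixed linear combinations of $y_1$ and $y_2$. So for large $|z|$ and some constants $c_1,c_2>0$,
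\begin{equation}\label{lower}
|y_1|^2+|y_2|^2\ge c_1|y_+y_-|\ge c_2|z|^{-d/2}.
\end{equation}
By \eqref{psi} and Lemma \ref{growth}, $\psi_0\ge|z|^{-m-d/2+o(1)}$. This tends to infinity because $d<-2m$, and \eqref{close} applies.
\end{proof}

\begin{proof}[Proof of parts 1--3 of the Main Theorem]
Suppose that $\phi|_E$ is not proper. Proposition \ref{pole} and Lemmas \ref{regular}--\ref{irregular} leave only the possibility $d=\theta/\pi-2\ge0$. This proves part 1.

If $\theta<2\pi$, then Proposition \ref{pole} and Lemma \ref{gap} give $q=O(|z|^{-2})$. So part 2 follows from Lemma \ref{regular}.

For part 3, note that $M$ is orientable, and that $\chi(M)>0$ by \eqref{GB}. If $M$ is a sphere, then the local diffeomorphism $G$ is injective. Otherwise $M$ is a plane, and \eqref{GB} gives $\theta<2\pi$. By part 2, $G$ extends to a holomorphic map of the sphere, of some degree $D$, with at most one critical point. The Riemann--Hurwitz formula gives $2D-2\le D-1$, so $D=1$. In both cases Lemma \ref{embed} completes the proof.
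\end{proof}

\subsection{Construction of Examples}

The examples are envelopes of horospheres, moved far enough along their normals to become immersed, as in \cite{Ep1,BEQ}.

\begin{proof}[Proof of the converse in Theorem \ref{class}]
Near each puncture $p_j$, take a holomorphic coordinate $z$ with $z(p_j)=\infty$. Choose a smooth conformal metric $g_0=e^{2u}|dz|^2$ on the punctured surface with
\[
e^{2u}=|z|^{\theta_j/\pi-2}\quad\text{near }p_j .
\]
It is complete, it is flat outside a compact set, and its angles are $\theta_j$. Define $\psi=\psi_0(1,G)$ by $g_0=\psi_0^2G^*g_{\Sph^2}$, and let $\eta$ and $B$ be as in Section \ref{S2}. Near $p_j$, condition \eqref{order} and $\theta_j\ge0$ give
\[
u_{zz}-u_z^2-q=O\big(|z|^{-2}+|z|^{\ell_j-4}\big)=O(e^{2u}).
\]
So $B$ is bounded, by Lemma \ref{structure}. Fix a constant $a>0$ with $\|B\|\le a^2/4$, and put
\[
\phi=\frac a2\psi+\frac1a\eta,\qquad \nu=\frac a2\psi-\frac1a\eta .
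\]
Then $\phi$ takes values in $\HH^3$, $\nu$ is a unit normal, and
\[
d\phi=a\,d\psi\circ(\tfrac12I+a^{-2}B),\qquad d\nu=a\,d\psi\circ(\tfrac12I-a^{-2}B).
\]
Hence $\phi$ is an immersion whose metric is comparable to $g_0$ and whose principal curvatures lie in $[1/3,3]$. Its hyperbolic Gauss map is $G$ and its horospherical metric is $a^2g_0$. By Lemma \ref{same}, it has finite total curvature and angles $\theta_j$.

Suppose now that $\ell_j=2+\theta_j/\pi\ge4$, and let $d=\ell_j-4$. Near $p_j$ we have $q\sim cz^d$ and $e^u=|z|^{d/2}$. The function $\xi$ of Theorem \ref{classical}(b) is asymptotic to a nonzero multiple of $z^{1+d/2}$. Take a sector about a direction in which this leading term is real. Then $\operatorname{Im}\xi$ changes sign on every large circular arc across the sector, so there are points $z_i\to\infty$ at which $\xi$ is real. At these points,
\[
|y_1|+|y_2|=O(|z_i|^{-d/4}),\qquad |y_1'|+|y_2'|=O(|z_i|^{d/4}).
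\]
Together with \eqref{psi} and \eqref{lower}, this shows that $\psi_0$, $1/\psi_0$ and $|d\psi_0|_{g_0}=2e^{-u}|\partial_z\psi_0|$ are bounded along $z_i$. By \eqref{eta0}, so is $\eta_0$. Thus the points $\phi(z_i)$ stay in a compact subset of $\HH^3$, and the end is not proper.
\end{proof}

To obtain the last assertion of the Main Theorem, let $G$ be the quotient of two independent entire solutions of $y''+z^dy=0$, and take $\theta=(d+2)\pi$. Then $\ell=d+4=2+\theta/\pi$, and the total curvature is $-d\pi$ by \eqref{GB}.

\subsection{Proof of Lemma \ref{growth}}\label{proofgrowth}

We need the following representation formula.

\begin{theorem}[Huber \cite{Hu2}]\label{normal}
Let $e^{2u}|dz|^2$ be a smooth complete metric on $\CC$ with integrable curvature, and let $\mu$ be its curvature measure divided by $2\pi$. Then
\[
u(z)=\int_\CC\log\frac{|\zeta|}{|z-\zeta|}\,d\mu(\zeta)+\mathrm{const}.
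\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $T_R=\{R\le|z|\le2R\}$ and $T_R'=\{R/2\le|\zeta|\le4R\}$. Since $|\mu|$ is finite and has a continuous density,
\[
\varepsilon_R:=|\mu|(T'_R)\to0,\qquad \int_{|\zeta|<R}\big|\log|\zeta|\big|\,d|\mu|=o(\log R).
\]
Let $z\in T_R$. Up to bounded terms, the kernel in Theorem \ref{normal} equals $\log|\zeta|-\log R$ for $|\zeta|<R/2$, equals $\log(6R/|z-\zeta|)$ on $T'_R$, and vanishes for $|\zeta|>4R$. Hence, uniformly on $T_R$,
\begin{equation}\label{split}
u=-m\log R+o(\log R)+w_R,\qquad w_R(z)=\int_{T'_R}\log\frac{6R}{|z-\zeta|}\,d\mu(\zeta).
\end{equation}
The kernel defining $w_R$ is nonnegative. If $\varepsilon_R=0$, then $w_R=0$. If $0<4\varepsilon_R\le1$, Jensen's inequality gives
\[
e^{4|w_R(z)|}\le\int_{T_R'}\frac{6R}{|z-\zeta|}\,\frac{d|\mu|(\zeta)}{\varepsilon_R}.
\]
Thus $\int_{T_R}e^{4|w_R|}\le CR^2$ for large $R$. Using \eqref{split} and summing over dyadic annuli, we find $L\ge1$ such that $\int_{|\zeta|\le4R}e^{4u}\le R^{2L}$ for all large $R$.

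The curvature is bounded, so the density of $|\mu|$ is at most $Ce^{2u}$. Split the integral defining $w_R$ at $|z-\zeta|=R^{-L-1}$, and apply the Cauchy--Schwarz inequality on the small disk. This gives
\[
|w_R(z)|\le\varepsilon_R\log(6R^{L+2})+CR^L\cdot R^{-L-1}\log R=o(\log R).
\]
With \eqref{split}, this proves the first assertion.

For the second, let $R=|z|$. Take a cutoff $\chi$ equal to $1$ on $\{|\zeta-z|<R/2\}$ and supported in $\{|\zeta-z|<3R/4\}$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$. Integration by parts gives
\[
\int\chi^2|\nabla u|^2\le2\int\chi^2|u||\Delta u|+4\int u^2|\nabla\chi|^2 .
\]
We have $\int|\Delta u|=2\pi|\mu|(\CC)<\infty$, and $|u|=O(\log R)$ on the support of $\chi$. So the right side is $O(\log^2R)$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AC} S. Alexander and R. J. Currier, \emph{Non-negatively curved hypersurfaces of hyperbolic space and subharmonic functions}, J. London Math. Soc. (2) 41 (1990).

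\bibitem{BEQ} V. Bonini, J. M. Espinar and J. Qing, \emph{Hypersurfaces in hyperbolic space with support function}, Adv. Math. 280 (2015).

\bibitem{BMQ} V. Bonini, S. Ma and J. Qing, \emph{On nonnegatively curved hypersurfaces in $\HH^{n+1}$}, Math. Ann. 372 (2018).

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).

\bibitem{Br} R. Bryant, \emph{Surfaces of mean curvature one in hyperbolic space}, Ast\'erisque 154--155 (1987).

\bibitem{dCW} M. do Carmo and F. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. 4 (1970).

\bibitem{Ep1} C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. 372 (1986).

\bibitem{Ep2} C. L. Epstein, \emph{The asymptotic boundary of a surface imbedded in $H^3$ with nonnegative curvature}, Michigan Math. J. 34 (1987).

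\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\HH^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. 11 (2009).

\bibitem{GMM} J. A. G\'alvez, A. Mart\'inez and F. Mil\'an, \emph{Flat surfaces in the hyperbolic 3-space}, Math. Ann. 316 (2000).

\bibitem{Hu1} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957).

\bibitem{Hu2} A. Huber, \emph{Vollst\"andige konforme Metriken und isolierte Singularit\"aten subharmonischer Funktionen}, Comment. Math. Helv. 41 (1966/67).

\bibitem{KUY} M. Kokubu, M. Umehara and K. Yamada, \emph{Flat fronts in hyperbolic 3-space}, Pacific J. Math. 216 (2004).

\bibitem{KP} R. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994).

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

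\bibitem{Os} R. Osserman, \emph{Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. 80 (1964).

\bibitem{Sm} G. Smith, \emph{On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space}, J. Eur. Math. Soc. 26 (2024).

\end{thebibliography}

\end{document}
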